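\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\boldsymbol{\Theta}}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[The planar limit of helical flows]
{A short proof of the planar limit for incompressible flows with helical symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

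\begin{abstract}
A flow is helical if it is unchanged by the screw motions about a fixed axis which advance a distance $\sigma$, the step, per revolution. Lopes Filho, Mazzucato, Niu, Nussenzveig Lopes and Titi proved that helical flows in a circular pipe become planar as $\sigma\to\infty$, at the rate $\sigma^{-1/2}$ in the viscous case. We give a short proof of their theorems. An explicit pointwise shear turns a planar Navier-Stokes flow into an approximate helical flow which is exactly incompressible. The helical pressure then drops out, and one energy inequality gives the optimal rate $\sigma^{-1}$, uniformly in time. We also shorten the compactness argument for the Euler equations.
\end{abstract}

\maketitle

\section{Introduction}

A screw motion combines a rotation about an axis with a proportional translation along it. The translation produced by a complete revolution is called the \emph{step} and denoted by $\sigma$, and flows invariant under all screw motions of a given step are called \emph{helical}. As $\sigma$ grows, the orbits of these motions straighten out into parallel lines, so helical flows ought to resemble flows which do not vary along the axis. The purpose of this article is to give a simple proof that they do, for viscous and for ideal fluids in a circular pipe.

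Let us first describe what is known. Mahalov, Titi and Leibovich \cite{MTL} showed that helical $H^1$ data generate global strong solutions of the Navier-Stokes equations, and the stability of these solutions under three-dimensional perturbations is studied in \cite{BLNLT}. For the Euler equations one assumes that the velocity is orthogonal to the helices. Global well-posedness is then due to Dutrifoy \cite{D} for smooth data and to Ettinger and Titi \cite{ET} for bounded vorticity. The limit $\sigma\to\infty$ was established by Lopes Filho, Mazzucato, Niu, Nussenzveig Lopes and Titi \cite{LMNNT}, whose proof is the only one we know of. They showed that, on a cross section and in the energy norm, viscous helical flows lie within $O(\sigma^{-1/2})$ of $2\frac12$D Navier-Stokes flows, and conversely \cite[Theorems 4.6 and 4.5]{LMNNT}. They also showed that ideal helical flows without swirl converge to 2D Euler flows \cite[Theorem 5.3]{LMNNT}. (The numbering is that of the arXiv version.)

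We prove all three theorems here, without using any result of \cite{LMNNT}. In the viscous case the rate improves to $\sigma^{-1}$, which is optimal, and the constants do not depend on the time interval.

The obstacle in the viscous case is the incompressibility condition. With $\ep=2\pi/\sigma$, the restriction $\bw$ of a helical flow to a cross section satisfies
\[
 \pa_1w^1+\pa_2w^2+\ep\,y^\perp\cdot\nabla w^3=0,
\]
whereas a planar flow $\bW$ satisfies this relation with $\ep=0$. The energy estimate of \cite{LMNNT} is performed on $\bw-\bW$, which obeys neither constraint, and so the helical pressure remains in it. That pressure has to be bounded uniformly in $\sigma$. This is done in \cite{LMNNT} by estimating $\pa_t\bw$ in $H^{-1}$ through the three-dimensional equations and by solving the divergence equation in $H^1_0$, which is also how the initial data are adjusted. We compare $\bw$ instead with
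\[
 \bZ=\bW-\ep\,W^3y^\perp .
\]
This field satisfies the helical constraint and the no-slip condition exactly, and the helical momentum equation up to $O(\ep)$. The usual two-dimensional uniqueness argument therefore applies to $\bw-\bZ$. We need no estimate on the helical pressure, nor any a priori bound on the helical velocity.

The ingredients are classical. The identity behind the choice of $\bZ$ is the one which provides helical flows with a stream function; see \cite{AB,Dr,ET,QW}. A related, orthogonal, splitting along the helices is used in \cite{JLNN} for the vanishing viscosity limit. The energy method for the difference of two flows is the standard one, as in \cite{Se}, and the reduced system of Section~\ref{s:red} is that of \cite{LMNNT}. What we add is the use of the identity to correct the planar solution at all times. For the Euler equations we keep the strategy of \cite{LMNNT}, compactness followed by Yudovich's uniqueness theorem. We apply it to the planar stream function of the helical vorticity, which removes the need for uniform $W^{2,p}$ estimates and for the time-derivative estimate of \cite{ET}.

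Four sections follow. Section~\ref{s:pre} contains notation and the description of helical fields by their profiles. Section~\ref{s:red} derives the reduced Navier-Stokes system and introduces the shear. The viscous theorems are proved in Section~\ref{s:lim} and the inviscid one in Section~\ref{s:eul}.

\section{Preliminaries and planar profiles}\label{s:pre}

Let $D\subset\RR^2$ be the unit disk. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(D)$. Throughout,
\[
 \sigma\ge1,\qquad \ep=2\pi/\sigma\in(0,2\pi],
\]
and $C$ denotes absolute constants. Vectors of $\RR^2$ are regarded as vectors of $\RR^3$ with zero third component. For a three-component field $\ba$ on $D$ we set
\[
 \ba^\perp=(-a^2,a^1,0),\qquad \dive\ba=\pa_1a^1+\pa_2a^2,\qquad \ba\cdot\nabla=a^1\pa_1+a^2\pa_2 .
\]
In particular $y^\perp=(-y_2,y_1,0)$ and $\nabla^\perp=(-\pa_2,\pa_1,0)$. Three-dimensional operators carry the subscript $x$, and $\nabla_H=(\pa_{x_1},\pa_{x_2})$.

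We use the inequalities of Ladyzhenskaya and Poincar\'e,
\begin{equation}\label{lady}
 \|f\|_{L^4}^2\le C\|f\|\,\|f\|_{H^1}\quad(f\in H^1(D)),\qquad
 \|f\|_{H^1}\le C\|\nabla f\|\quad(f\in H^1_0(D)).
\end{equation}
Gr\"onwall's lemma is used in the following form: if $z,h,\alpha,\beta\ge0$ and $z'+h\le\alpha z+\beta$, then $z(t)+\int_0^th\le e^{\int_0^t\alpha}\big(z(0)+\int_0^t\beta\big)$.

Let $R_\theta$ be the counterclockwise rotation by $\theta$ about the $x_3$ axis, and write $x=(x',x_3)$. The screw motions of step $\sigma$ are $\Gamma_sx=R_{-\ep s}x+s\be_3$, $s\in\RR$. A vector field $\bu$ and a function $p$ on the pipe $D\times\RR$ are \emph{helical} if $\bu\circ\Gamma_s=R_{-\ep s}\bu$ and $p\circ\Gamma_s=p$ for all $s$. Equivalently, $R_{\ep x_3}\bu(R_{-\ep x_3}y,x_3)$ and $p(R_{-\ep x_3}y,x_3)$ do not depend on $x_3$. Thus
\begin{equation}\label{profile}
 \bu(x)=R_{-\ep x_3}\bw(R_{\ep x_3}x'),\qquad p(x)=q(R_{\ep x_3}x'),
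\end{equation}
for a unique field $\bw$ and function $q$ on $D$, which we call the \emph{profiles}. Helical fields are $\sigma$-periodic in $x_3$, and we work in the periodic cell $\Omega^\sigma=D\times(\RR/\sigma\mathbb Z)$. The change of variables in \eqref{profile} is a smooth diffeomorphism. Hence, for fixed $\sigma$, the norms of $\bu$ in $H^k(\Omega^\sigma)$ and of $\bw$ in $H^k(D)$ are equivalent, and $\bu$ vanishes on the wall exactly when $\bw$ vanishes on $\pa D$. For $\bu\in H^1$ and $\bu\in H^2$, respectively,
\begin{equation}\label{trace}
 \bu|_{x_3=0}=\bw,\qquad \nabla_H\bu|_{x_3=0}=\nabla\bw .
\end{equation}

The viscous problem is
\begin{equation}\label{NS}
 \pa_t\bu+(\bu\cdot\nabla_x)\bu-\Delta_x\bu+\nabla_xp=0,\qquad \dive_x\bu=0,\qquad \bu|_{\pa\Omega^\sigma}=0 .
\end{equation}
A solution is \emph{strong} if, for every $T>0$,
\begin{equation}\label{strong}
 \bu\in C([0,T];H^1_0)\cap L^2(0,T;H^2),\quad \pa_t\bu\in L^2(0,T;L^2),\quad p\in L^2(0,T;H^1).
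\end{equation}
The same term is used for the systems on $D$ below. By \cite{MTL}, every helical divergence-free $\bu_0\in H^1_0(\Omega^\sigma)$ is the initial value of a unique strong solution, and $\bu(t)$ is helical for all $t$. The pressure is helical as well. Indeed, $\nabla_xp$ is helical by \eqref{NS}, so $p\circ\Gamma_s-p$ is constant in $x$, and its mean over $\Omega^\sigma$ is zero.

\section{Symmetry reduction in the viscous case}\label{s:red}

Define
\begin{gather*}
 E=y^\perp\cdot\nabla,\qquad L\ba=E\ba-\ba^\perp,\qquad \nabla_\ep q=\nabla q+\ep(Eq)\be_3,\\
 B_\ep(\ba,\bb)=(\ba\cdot\nabla)\bb+\ep a^3L\bb,\qquad
 V_\ep=\{\ba\in H^1_0(D)^3:\ \dive\ba+\ep Ea^3=0\}.
\end{gather*}

\begin{proposition}\label{p:red}
A helical field in $H^1_0(\Omega^\sigma)$ is divergence free if and only if its profile belongs to $V_\ep$. The profiles $(\bw,q)$ of a strong helical solution of \eqref{NS} form a strong solution of
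\begin{equation}\label{red}
 \pa_t\bw+B_\ep(\bw,\bw)-\Delta\bw-\ep^2L^2\bw+\nabla_\ep q=0,\qquad \bw(t)\in V_\ep .
\end{equation}
\end{proposition}

\begin{proof}
By rotation invariance, the horizontal parts of the operators in \eqref{NS} yield helical fields with profiles $(\bw\cdot\nabla)\bw$, $\Delta\bw$, $\nabla q$ and $\dive\bw$. Since $\pa_\theta R_\theta\ba=(R_\theta\ba)^\perp=R_\theta\ba^\perp$, differentiation of \eqref{profile} shows that $\pa_{x_3}$ acts on profiles as $\ep L$ for vector fields and as $\ep E$ for functions. Substituting in \eqref{NS} gives both assertions.
\end{proof}

Because $\dive y^\perp=0$ and $\ba\mapsto\ba^\perp$ is antisymmetric, an integration by parts gives
\begin{equation}\label{skew}
 (L^2\bb,\bb)=-\|L\bb\|^2\le0,\qquad \bb\in H^2\cap H^1_0 .
\end{equation}
The remaining structure of \eqref{red} is expressed by the shear
\[
 S_\ep\ba=\ba+\ep a^3y^\perp .
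\]

\begin{lemma}\label{l:shear}
The shear $S_\ep$ is a bijection from $V_\ep$ onto $V_0$, with inverse $S_{-\ep}$, and
\begin{equation}\label{Bshear}
 B_\ep(\ba,\bb)=(S_\ep\ba\cdot\nabla)\bb-\ep a^3\bb^\perp .
\end{equation}
For $\ba\in V_\ep$, $\bb\in H^1_0(D)^3$ and $q\in H^1(D)$,
\begin{equation}\label{cancel}
 (B_\ep(\ba,\bb),\bb)=0,\qquad (\nabla_\ep q,\ba)=0 .
\end{equation}
\end{lemma}

\begin{proof}
The shear does not change the third component, so its inverse is $S_{-\ep}$. Both maps preserve $H^1_0$, and $\dive S_\ep\ba=\dive\ba+\ep Ea^3$. This proves the first statement. The identities \eqref{Bshear} and $\nabla_\ep q\cdot\ba=\nabla q\cdot S_\ep\ba$ are restatements of the definitions. They imply \eqref{cancel}, because $S_\ep\ba$ is divergence free and vanishes on $\pa D$, and $\bb^\perp\cdot\bb=0$.
\end{proof}

\section{The limit $\sigma\to\infty$ in the viscous case}\label{s:lim}

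For $\ep=0$, system \eqref{red} reads
\begin{equation}\label{planar}
 \pa_t\bW+(\bW\cdot\nabla)\bW-\Delta\bW+\nabla Q=0,\qquad \bW(t)\in V_0 .
\end{equation}
It consists of the 2D Navier-Stokes equations for $(W^1,W^2)$ and a linear advection-diffusion equation for $W^3$. It has a unique global strong solution for each $\bW_0\in V_0$; see \cite{CF} or \cite[Chapter III]{T}. The field $\bu^\infty(t,x)=\bW(t,x')$ solves \eqref{NS} and is called the \emph{$2\frac12$D solution} with datum $\bW_0$. The next lemma is the textbook two-dimensional estimate, and does not involve $\sigma$. We recall its proof only to record the dependence on the datum.

\begin{lemma}\label{l:planar}
Let $\bW_0\in V_0$ and $m=\|\bW_0\|$. Then
\begin{gather}
 \|\bW(t)\|^2+2\int_0^t\|\nabla\bW\|^2\,ds=m^2,\label{en}\\
 \int_0^\infty\big(\|\bW\|_{H^2}^2+\|\nabla Q\|^2\big)\,dt\le Ce^{Cm^4}\|\nabla\bW_0\|^2.\label{ens}
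\end{gather}
\end{lemma}

\begin{proof}
Testing \eqref{planar} with $\bW$ gives \eqref{en}. Let $P$ act as the Leray projector on the first two components and as the identity on the third, and let $A=-P\Delta$. The $H^2$ estimates for the Stokes and Dirichlet problems state that $\|\bW\|_{H^2}\le C\|A\bW\|$. By \eqref{lady} and $\|\nabla\bW\|^2\le m\|A\bW\|$,
\[
 \|(\bW\cdot\nabla)\bW\|\le Cm^{1/2}\|\nabla\bW\|\,\|A\bW\|^{1/2}\le Cm\|A\bW\| .
\]
Testing with $A\bW$ and using the first of these bounds, we find
\[
 \tfrac{d}{dt}\|\nabla\bW\|^2+\|A\bW\|^2\le Cm^2\|\nabla\bW\|^4 .
\]
By Gr\"onwall's lemma and \eqref{en}, $\int_0^\infty\|A\bW\|^2\,dt\le e^{Cm^4}\|\nabla\bW_0\|^2$. Finally, $\nabla Q=(I-P)(\Delta\bW-(\bW\cdot\nabla)\bW)$, so $\|\nabla Q\|\le C(1+m)\|A\bW\|$.
\end{proof}

Both viscous theorems are special cases of the following estimate in the energy norm
\[
 \|\ba\|_{\mathcal E}=\sup_{t\ge0}\|\ba(t)\|+\Big(\int_0^\infty\|\nabla\ba(t)\|^2\,dt\Big)^{1/2}.
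\]

\begin{proposition}\label{p:main}
Let $\bw$ and $\bW$ be strong solutions of \eqref{red} and \eqref{planar}, with data $\bw_0\in V_\ep$ and $\bW_0\in V_0$. Let $m=\|\bW_0\|$. Then
\begin{equation}\label{main}
 \|\bw-\bW\|_{\mathcal E}\le Ce^{Cm^4}\big(\|\bw_0-\bW_0\|+\ep\|\nabla\bW_0\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Set $\bZ=S_{-\ep}\bW=\bW-\ep W^3y^\perp$. Then $\bZ(t)\in V_\ep$ by Lemma~\ref{l:shear}, and $\|\bZ\|_{H^k}\le C\|\bW\|_{H^k}$ for $k\le2$. We first compute the error
\[
 \bF=\pa_t\bZ+B_\ep(\bZ,\bZ)-\Delta\bZ-\ep^2L^2\bZ+\nabla_\ep Q
\]
made by $(\bZ,Q)$ in \eqref{red}. Let $\mathcal D=\pa_t+\bW\cdot\nabla-\Delta$. By \eqref{planar}, $\mathcal D\bW=-\nabla Q$ and $\mathcal DW^3=0$, so the product rule gives
\[
 \mathcal D\bZ=-\nabla Q-\ep\big(W^3\bW^\perp-2\nabla^\perp W^3\big).
\]
By \eqref{Bshear}, $B_\ep(\bZ,\bZ)=(\bW\cdot\nabla)\bZ-\ep W^3\bZ^\perp$. Therefore
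\[
 \bF=\ep\big[\,2\nabla^\perp W^3-W^3(\bW+\bZ)^\perp+(EQ)\be_3-\ep L^2\bZ\,\big].
\]
From \eqref{lady} and \eqref{en} we get $\|\bF\|\le C\ep\big((1+m)\|\bW\|_{H^2}+\|\nabla Q\|\big)$, and \eqref{ens} yields
\begin{equation}\label{res}
 \int_0^\infty\|\bF\|^2\,dt\le Ce^{Cm^4}\ep^2\|\nabla\bW_0\|^2 .
\end{equation}

The difference $\bT=\bw-\bZ$ takes values in $V_\ep$, has the regularity \eqref{strong}, and satisfies
\[
 \pa_t\bT+B_\ep(\bw,\bT)-\Delta\bT-\ep^2L^2\bT+\nabla_\ep(q-Q)=-B_\ep(\bT,\bZ)-\bF .
\]
Take the inner product with $\bT$. The second and fifth terms on the left vanish by \eqref{cancel}, and the fourth is nonnegative by \eqref{skew}. As $|B_\ep(\bT,\bZ)|\le C|\bT|(|\nabla\bZ|+|\bZ|)$, we obtain from \eqref{lady}
\begin{align*}
 \tfrac12\tfrac{d}{dt}\|\bT\|^2+\|\nabla\bT\|^2
 &\le C\|\bZ\|_{H^1}\|\bT\|_{L^4}^2+\|\bF\|\,\|\bT\|\\
 &\le C\big(\|\nabla\bW\|\,\|\bT\|+\|\bF\|\big)\|\nabla\bT\| .
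\end{align*}
By Young's inequality,
\[
 \tfrac{d}{dt}\|\bT\|^2+\|\nabla\bT\|^2\le C\|\nabla\bW\|^2\|\bT\|^2+C\|\bF\|^2 .
\]
Gr\"onwall's lemma, \eqref{en} and \eqref{res} now give
\[
 \|\bT\|_{\mathcal E}\le Ce^{Cm^4}\big(\|\bT(0)\|+\ep\|\nabla\bW_0\|\big).
\]
This implies \eqref{main}, since $\bT-(\bw-\bW)=\ep W^3y^\perp$ and, by \eqref{en} and \eqref{lady}, $\|\ep W^3y^\perp\|_{\mathcal E}\le C\ep m\le C\ep\|\nabla\bW_0\|$.
\end{proof}

By \eqref{trace}, if $\bu^\sigma$ has profile $\bw$ and $\bu^\infty(t,x)=\bW(t,x')$, then $\|\bw-\bW\|_{\mathcal E}$ equals
\[
 d(\bu^\sigma,\bu^\infty):=\sup_{t\ge0}\big\|(\bu^\sigma-\bu^\infty)(t)|_{x_3=0}\big\|
 +\big\|\nabla_H(\bu^\sigma-\bu^\infty)|_{x_3=0}\big\|_{L^2(0,\infty;L^2(D))}.
\]
This is the quantity estimated, on finite time intervals, in \cite{LMNNT}. The first theorem approximates a given planar flow by helical ones.

\begin{theorem}\label{t:1}
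Let $\sigma\ge1$, and let $\bu^\infty$ be the $2\frac12$D solution with datum $\bW_0\in V_0$. Let $\bv_0\in H^1_0(D)^2$ be any field such that
\begin{equation}\label{corr}
 \dive\bv_0=-\ep EW_0^3,\qquad \|\bv_0\|\le\kappa/\sigma ;
\end{equation}
one may take $\bv_0=-\ep W_0^3y^\perp$ and $\kappa=2\pi\|\bW_0\|$. Let $\bu^\sigma$ be the strong helical solution of \eqref{NS} whose initial profile is $\bW_0+\bv_0$. Then
\[
 d(\bu^\sigma,\bu^\infty)\le Ce^{C\|\bW_0\|^4}\,\frac{\kappa+\|\nabla\bW_0\|}{\sigma}.
\]
\end{theorem}

\begin{proof}
By \eqref{corr}, $\bW_0+\bv_0\in V_\ep$. Apply Propositions~\ref{p:red} and~\ref{p:main}.
\end{proof}

The corrections allowed in \cite[Theorem 4.5]{LMNNT} satisfy \eqref{corr} with $\kappa=C\|\bW_0\|_{H^1}$, so they are all covered. The second theorem is the principal one: a given helical flow with large step is close to a planar flow.

\begin{theorem}\label{t:2}
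Let $\sigma\ge1$. Let $\bu_0^\sigma\in H^1_0(\Omega^\sigma)$ be helical and divergence free, with $\bw_0=\bu_0^\sigma|_{x_3=0}$, and let $\bu^\sigma$ be the corresponding strong solution of \eqref{NS}. Then
\[
 \bW_0=\bw_0+\frac{2\pi}{\sigma}\,w_0^3\,y^\perp
\]
belongs to $V_0$, and the $2\frac12$D solution $\bu^\infty$ with datum $\bW_0$ satisfies
\[
 d(\bu^\sigma,\bu^\infty)\le Ce^{C\|\bw_0\|^4}\,\frac{\|\nabla\bw_0\|}{\sigma}.
\]
\end{theorem}

\begin{proof}
We have $\bw_0\in V_\ep$ by Proposition~\ref{p:red}, so $\bW_0=S_\ep\bw_0\in V_0$ by Lemma~\ref{l:shear}. Moreover $\|\bW_0\|\le C\|\bw_0\|$, $\|\nabla\bW_0\|\le C\|\nabla\bw_0\|$ and $\|\bw_0-\bW_0\|\le C\ep\|\nabla\bw_0\|$. Apply Proposition~\ref{p:main}.
\end{proof}

\begin{rem}
The constant in \cite[Theorem 4.6]{LMNNT} depends on the datum through $\|\bw_0\|_{H^1(D)}$, as its proof shows. Theorem~\ref{t:2} therefore contains that result, with $\sigma^{-1}$ in place of $\sigma^{-1/2}$.

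The rate cannot be improved further. For any $\bw_0\in V_\ep$, $\bW_0\in V_0$ and $\phi\in H^1_0(D)$ we have $(\bw_0-\bW_0,\nabla\phi)=\ep(Ew_0^3,\phi)$. Fix $\ba\in V_0$ with $a^3$ not radial, and take $\bw_0=S_{-\ep}\ba$. These data are bounded in $H^1(D)$ and $Ew_0^3=Ea^3\ne0$. Hence $d(\bu^\sigma,\bu^\infty)\ge c/\sigma$ for every $2\frac12$D solution $\bu^\infty$, with $c>0$ depending only on $\ba$.
\end{rem}

\section{The case of an ideal fluid}\label{s:eul}

We turn to helical solutions of the Euler equations which are tangent to the wall and have no helical swirl, that is, $w^3=\ep\,y^\perp\cdot\bw$. The horizontal part of $S_\ep\bw$ is then written as $\nabla^\perp\psi$, and the dynamics is described by the system \cite[Section 2]{ET}
\begin{equation}\label{EE}
 \pa_t\varpi+\nabla^\perp\psi\cdot\nabla\varpi=0,\qquad
 \varpi=\Delta\psi-\dive(G^\sigma\nabla\psi),\qquad \psi|_{\pa D}=0 .
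\end{equation}
Here $\varpi$ is the profile of the axial vorticity, and
\begin{equation}\label{G}
 G^\sigma(y)=\frac{\ep^2\,y\otimes y}{1+\ep^2|y|^2},\qquad\text{so that}\qquad
 \|G^\sigma\|_{C^1(\overline D)}\le C\ep^2 .
\end{equation}
(The matrix printed in the arXiv version of \cite{LMNNT} corresponds to $y^\perp\otimes y^\perp$ in the numerator. We use only the bound in \eqref{G}, which holds for both.) With $G^\infty=0$, system \eqref{EE} is the 2D Euler system.

A \emph{weak solution} with initial vorticity $\varpi_0\in L^\infty(D)$ is a function $\psi\in L^\infty(0,T;H^2\cap H^1_0)$ for which $\varpi$, defined by \eqref{EE}, is bounded and
\begin{equation}\label{weak}
 \int_0^T\!\!\int_D\varpi\,(\pa_t\phi+\nabla^\perp\psi\cdot\nabla\phi)\,dy\,dt+\int_D\varpi_0\,\phi(0)\,dy=0
\end{equation}
for all $\phi\in C^\infty_c([0,T)\times D)$. For each $T>0$ there is exactly one weak solution $\psi^\sigma$, by \cite{ET} when $\sigma<\infty$ and by \cite{Y} when $\sigma=\infty$. Its vorticity is transported by a divergence-free field tangent to $\pa D$, and satisfies
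\begin{equation}\label{max}
 \|\varpi^\sigma\|_{L^\infty((0,T)\times D)}\le M:=\|\varpi_0\|_{L^\infty(D)} .
\end{equation}

\begin{theorem}\label{t:3}
Let $\varpi_0\in L^\infty(D)$, and let $\psi^\sigma$ and $\psi^\infty$ be the weak solutions with initial vorticity $\varpi_0$. For every $T>0$ and $1\le p<\infty$, $\psi^\sigma\to\psi^\infty$ strongly in $L^\infty(0,T;W^{1,p}(D))$ as $\sigma\to\infty$. In particular, the convergence holds weakly in $L^p(0,T;W^{1,p}(D))$.
\end{theorem}

\begin{proof}
Let $\chi^\sigma(t)\in H^2\cap H^1_0$ solve $\Delta\chi^\sigma=\varpi^\sigma$. Then $\|\chi^\sigma\|_{H^2}\le CM$ by \eqref{max}, and $\Delta(\psi^\sigma-\chi^\sigma)=\dive(G^\sigma\nabla\psi^\sigma)$. The $H^2$ estimate for the Laplacian and \eqref{G} give
\[
 \|\psi^\sigma-\chi^\sigma\|_{H^2}\le C\ep^2\|\psi^\sigma\|_{H^2}\le C\ep^2\big(M+\|\psi^\sigma-\chi^\sigma\|_{H^2}\big).
\]
For large $\sigma$ and almost every $t$, it follows that
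\begin{equation}\label{close}
 \|\psi^\sigma-\chi^\sigma\|_{H^2}\le CM\ep^2,\qquad \|\psi^\sigma\|_{H^2}\le CM .
\end{equation}

By \eqref{weak}, $\Delta\pa_t\chi^\sigma=-\dive(\varpi^\sigma\nabla^\perp\psi^\sigma)$, whence $\|\nabla\pa_t\chi^\sigma\|\le CM^2$. The maps $\chi^\sigma:[0,T]\to H^1_0$ are thus uniformly Lipschitz, with values in a fixed ball of $H^2$. By the theorems of Rellich and Arzel\`a-Ascoli, every sequence $\sigma\to\infty$ has a subsequence along which $\chi^\sigma$ converges in $C([0,T];H^1_0)$ to some $\chi\in L^\infty(0,T;H^2)$.

Along this subsequence $\nabla\psi^\sigma\to\nabla\chi$ strongly in $L^\infty(0,T;L^2)$ by \eqref{close}, and $\varpi^\sigma=\Delta\chi^\sigma\to\Delta\chi$ weakly-$*$ in $L^\infty$ by \eqref{max}. We may therefore pass to the limit in \eqref{weak}. So $\chi$ is a weak solution of the 2D Euler equations with initial vorticity $\varpi_0$, and $\chi=\psi^\infty$ by uniqueness. Consequently the whole family $\psi^\sigma$ converges to $\psi^\infty$ in $L^\infty(0,T;H^1_0)$. This settles $p\le2$. For $p>2$, use \eqref{close} and the Gagliardo-Nirenberg inequality $\|f\|_{W^{1,p}}\le C_p\|f\|_{H^1}^{2/p}\|f\|_{H^2}^{1-2/p}$.
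\end{proof}

\end{document}
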